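\documentclass[review,times,12pt]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\begin{frontmatter}

\title{Nuclear Scaling and the Range of the EMC Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The EMC slopes grow linearly with the $x_B>1$ nuclear scaling plateaus. This is usually taken to mean that the effect arises at short distances and is carried by high-momentum nucleons. We show that these two statements conflict. Resolving the relation in nucleon momentum, we find that the slow and the fast contributions each scale with the plateau, and we derive two sharp bounds on the fast one. For the CD-Bonn and Paris deuterons, no mechanism confined to separations below 1~fm can lower the mean structure function of nucleons above 300~MeV/c by more than 13\% and 21\%, respectively. For every spin-independent local depletion of range up to 2~fm, whatever its strength or shape, slow nucleons carry more than three quarters of the effect. The bounds extend to heavier nuclei in the quasi-deuteron approximation.
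\end{abstract}

\end{frontmatter}

\section*{Introduction}

Since the work of the European Muon Collaboration in 1983~\cite{emc}, it has been known that the deep-inelastic cross section per nucleon depends on the nucleus. Its ratio to that of deuterium falls almost linearly over $0.3<x_B<0.7$~\cite{gomez}. Here $x_B=Q^2/2m\omega$, with $Q^2$ the squared four-momentum transfer, $\omega$ the energy transfer and $m$ the nucleon mass. Data on light nuclei point to the local surroundings of the struck nucleon as the cause~\cite{seely}.

Higinbotham, Gomez and Piasetzky~\cite{hgp} observed that these slopes follow the $x_B>1$ plateaus. They modeled the effect by removing the contribution of high-momentum nucleons, which they associated with short distances through the uncertainty principle. The linear relation was then established from data~\cite{weinstein,hen12} and derived, for the inclusive cross section, from a two-nucleon contact operator~\cite{chen}. Current analyses assign the effect to a universal modification of high-momentum pairs and leave the slow nucleons unchanged~\cite{schmookler,nCTEQ,zheng,review}.

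That assignment has not been derived. Arrington et al.~\cite{arrington} treated local density and high virtuality as separate hypotheses, and inclusive data can be fitted by modifying either slow or fast nucleons~\cite{hen13}. The work closest to ours is that of Wang, Thomas and Melnitchouk~\cite{wtm}. They found that fast nucleons give no more than half of the deuteron EMC effect in three convolution models, and that assigning all of it to them strains the positivity of their structure function.

In this work we find the largest loss that fast nucleons can carry when nucleons are modified only within a distance $R$ of each other. The maximum is taken over all mechanisms, and for $R=1$~fm it is about five to eight times smaller than positivity alone allows. We also find the largest share of the effect that they can carry for a local depletion. The result is a relation between slopes and plateaus that contains the inclusive one and also limits where in momentum the missing strength lies. The main tool is the concentration operator of Slepian and Pollak~\cite{slepian}.

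\section*{Nuclear Scaling}

For $1.5<x_B<2$, the per-nucleon quasi-elastic ratio of a nucleus to deuterium is a constant, $a_2$~\cite{plateau}. The nucleons responsible belong mostly to deuteron-like pairs~\cite{subedi}. Let $\psi$ be the relative wave function of a pair, and let $\Pi$ project on relative momenta $k<k_0$. We take $k_0=1.5$~fm$^{-1}$, about 300~MeV/c, and define the slow and fast parts
\begin{equation}
\psi_<=\Pi\psi,\qquad \psi_>=(1-\Pi)\psi,\qquad P=\|\psi_>\|^2 .
\end{equation}
An average over the target spin is implied throughout.

For $A>2$ we use the quasi-deuteron approximation, in which pairs contribute additively and their center-of-mass motion is neglected. With $\psi^A$ normalized per struck nucleon, nuclear scaling then reads
\begin{equation}
\psi^A_>=\sqrt{a_2}\,\psi^d_> ,\qquad P_A=a_2P_d .
\label{eq:tail}
\end{equation}
This is the amplitude form~\cite{contact} of the assumption made in Ref.~\cite{hgp}. Its counterpart in coordinate space, which underlies Ref.~\cite{chen}, is
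\begin{equation}
\theta\psi^A\simeq\sqrt{a_2}\,\theta\psi^d ,
\label{eq:short}
\end{equation}
where $\theta$ projects on separations $r<R$. Our results for the deuteron use neither equation.

The uncertainty principle sets a lower limit on the size of $\psi_>$ and no upper limit, so its location has to be calculated. Let $u$ and $w$ be the S- and D-wave radial functions of the deuteron, with $\rho=u^2+w^2$ and $\int\rho\,dr=1$. We use the CD-Bonn~\cite{bonn} and Paris~\cite{paris} functions, which have a soft and a harder core. In terms of the coefficients $C_j$, $D_j$ and masses $m_j$ published in those papers,
\begin{align}
u_<(r)&=\frac{2r}{\pi}\int_0^{k_0}dk\,k^2j_0(kr)\sum_j\frac{C_j}{k^2+m_j^2},\nonumber\\
w_<(r)&=-\frac{2r}{\pi}\int_0^{k_0}dk\,k^2j_2(kr)\sum_j\frac{D_j}{k^2+m_j^2}.
\end{align}
We expand the Bessel functions, integrate the $j=1$ pole exactly, and apply Gaussian quadrature to the smooth remainder. For $r\le2$, with $r$ in fm, the results are represented to 0.001~fm$^{-1/2}$ by
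\begin{align*}
\text{CD-Bonn:}\quad u_<&=r\,(0.4229-0.0499r^2+0.00302r^4-0.00010r^6),\\
w_<&=r^3(0.01111-0.00119r^2+0.00005r^4),\\
\text{Paris:}\quad u_<&=r\,(0.4109-0.0471r^2+0.00280r^4-0.00009r^6),\\
w_<&=r^3(0.01167-0.00126r^2+0.00005r^4).
\end{align*}
The same method gives $P_d=2.8\%$ for CD-Bonn and $3.6\%$ for Paris. All numerical values in this paper were evaluated by hand and are good to about one unit in the last digit.

The fast parts $u_>=u-u_<$ and $w_>=w-w_<$ are listed in Table~\ref{tab:wf}. About 80\% of $P_d$ is D wave, and the centrifugal barrier keeps most of it outside 1~fm. The table also gives
\begin{equation}
h(r)=\frac{u\,u_>+w\,w_>}{u^2+w^2},
\label{eq:h}
\end{equation}
the fraction of the amplitude at separation $r$ that is supplied by fast nucleons. It is a quasi-probability of the Margenau--Hill type~\cite{mh} and can be negative. Its maximum for $r\le2$~fm lies near 1.1~fm and is
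\begin{equation}
h_*=0.19\ \ \text{(CD-Bonn)},\qquad h_*=0.23\ \ \text{(Paris)}.
\label{eq:hstar}
\end{equation}

\begin{table}
\centering
\small
\begin{tabular}{c|rrrrr|rrrrr}
 & \multicolumn{5}{c|}{CD-Bonn} & \multicolumn{5}{c}{Paris}\\
$r$ & $u$ & $w$ & $u_>$ & $w_>$ & $h$ & $u$ & $w$ & $u_>$ & $w_>$ & $h$\\ \hline
0.25 & 80 & 1 & $-25$ & 1 & $-0.31$ & 40 & 4 & $-62$ & 3 & $-1.5$\\
0.50 & 195 & 24 & $-11$ & 22 & $-0.04$ & 129 & 31 & $-70$ & 29 & $-0.46$\\
0.75 & 327 & 72 & 30 & 68 & 0.13 & 280 & 93 & $-9$ & 88 & 0.07\\
1.00 & 431 & 119 & 55 & 109 & 0.18 & 421 & 150 & 55 & 139 & 0.22\\
1.25 & 491 & 146 & 51 & 128 & 0.17 & 495 & 172 & 66 & 153 & 0.21\\
1.50 & 516 & 155 & 29 & 125 & 0.12 & 521 & 172 & 44 & 141 & 0.16\\
1.75 & 520 & 151 & 3 & 108 & 0.06 & 523 & 162 & 15 & 117 & 0.09\\
2.00 & 510 & 141 & $-20$ & 84 & 0.01 & 513 & 149 & $-10$ & 89 & 0.03\\
\end{tabular}
\caption{Deuteron radial functions and their parts above $k_0=1.5$~fm$^{-1}$, in units of $10^{-3}$~fm$^{-1/2}$, and the fraction $h$ of Eq.~\ref{eq:h}. The separation $r$ is in fm.}
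\label{tab:wf}
\end{table}

We will also need to know how much of a function confined to $r<R$ can be slow. This is governed by the operator $K=\theta\Pi\theta$~\cite{slepian}. It is non-negative and compact, and its largest eigenvalue $\lambda$ is below one because no nonzero function is confined in both $r$ and $k$. It is diagonal in the orbital angular momentum $l$, and its eigenvalues in wave $l$ cannot exceed the radial trace
\begin{equation}
\tau_l=\frac{2}{\pi}\int_0^{k_0}k^2dk\int_0^Rr^2j_l^2(kr)\,dr .
\end{equation}
With $s=k_0R$, the relations $j_0(y)=\sin y/y$, $|j_2(y)|\le y^2/15$ and $\sum_l(2l+1)j_l^2=1$ give
\begin{equation}
\tau_0=\frac{2s-{\rm Si}(2s)}{2\pi},\qquad
\tau_2\le\frac{2s^7}{11025\,\pi},\qquad
\sum_l(2l+1)\tau_l=\frac{2s^3}{9\pi}.
\label{eq:tau}
\end{equation}
At $s=3$ one has $\tau_0=0.728$, and the sum implies $\tau_l<0.64$ for $l\ge1$. The traces increase with $R$, so
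\begin{equation}
\lambda<0.73\qquad\text{for }R\le2~\text{fm}.
\label{eq:lambda}
\end{equation}

\section*{The EMC Effect}

Imagine first that the amplitude for finding a high-momentum quark is slightly reduced whenever two nucleons are exactly 1~fm apart. To first order, the loss in a given band of nucleon momenta is the interference of this small change with that band's part of $\psi$. The loss is therefore shared according to the amplitudes of the bands at 1~fm. By Table~\ref{tab:wf}, four fifths of it falls on slow nucleons, although the cause acts only at short distance.

To make this general, fix $Q^2$ and the fraction $z$ of the struck nucleon's momentum that the quark carries. A quark distribution is the squared norm of the state left when the quark is removed. We sum over helicities, take the isoscalar combination, and divide by the free value. Removal of the quark from a free nucleon is then a norm-preserving map $J$, and we write $\psi$ for $J\psi$. For a bound pair the state left behind is
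\begin{equation}
\Phi=\psi+\chi,\qquad \chi=\theta\chi .
\label{eq:amp}
\end{equation}
The second equation defines a mechanism of range $R$. Apart from it, $\chi$ is arbitrary. It may be large, depend on $z$ and on spin, be nonlocal within the range, and contain excited baryons. The density $\|\Phi(\mathbf k)\|^2$ is what spectator tagging measures in the absence of final-state interactions~\cite{mss}. The idea of describing the modification through the amplitude goes back to Frankfurt and Strikman~\cite{fs}.

The fractional loss of quarks, and the parts of it carried by fast and slow nucleons, are
\begin{equation}
\Delta=\|\psi\|^2-\|\Phi\|^2,\qquad
\Delta_>=P-\|(1-\Pi)\Phi\|^2,\qquad
\Delta_<=\Delta-\Delta_> .
\end{equation}
Inserting Eq.~\ref{eq:amp} gives, without approximation,
\begin{align}
\Delta&=-2\,{\rm Re}\langle\theta\psi,\chi\rangle-\|\chi\|^2,\label{eq:tot}\\
\Delta_>&=-2\,{\rm Re}\langle\theta\psi_>,\chi\rangle-\langle\chi,(1-K)\chi\rangle .\label{eq:fast}
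\end{align}

For a two-nucleon mechanism, $\chi$ is obtained from $\theta\psi$ by a linear map that is the same in all nuclei. Equations~\ref{eq:tot} and~\ref{eq:fast} are then quadratic forms in $\theta\psi$ and $\theta\psi_>$. To the accuracy of Eqs.~\ref{eq:tail} and~\ref{eq:short}, both are multiplied by $a_2$ in going from the deuteron to a nucleus, and so is their difference:
\begin{equation}
\Delta^A_>=a_2\Delta^d_>,\qquad \Delta^A_<=a_2\Delta^d_< .
\label{eq:both}
\end{equation}
The loss on slow nucleons thus follows the plateau just as the loss on fast ones does. From here on, symbols without a label refer to the deuteron. If Fermi smearing is neglected, so that $z=x_B$, the per-nucleon ratio is
\begin{equation}
\frac{\sigma_A}{\sigma_d}=\frac{1-a_2\,(\Delta_<+\Delta_>)}{1-(\Delta_<+\Delta_>)} .
\label{eq:ratio}
\end{equation}
The models of Refs.~\cite{hgp,schmookler} have this form with $\Delta_<=0$, while Ref.~\cite{chen} concerns only the sum. We now bound $\Delta_>$.

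Our first bound holds for every mechanism of range $R$. It is
\begin{equation}
\Delta_>\le\kappa P_d,\qquad
\kappa P_d\equiv\langle\theta\psi_>,(1-K)^{-1}\theta\psi_>\rangle .
\label{eq:bound1}
\end{equation}
To prove it, put $\chi_0=-(1-K)^{-1}\theta\psi_>$, which vanishes for $r>R$. Completing the square in Eq.~\ref{eq:fast} gives
\begin{equation}
\Delta_>=\kappa P_d-\langle\chi-\chi_0,(1-K)(\chi-\chi_0)\rangle .
\end{equation}
Since $1-K$ is positive, Eq.~\ref{eq:bound1} follows, with equality only for $\chi=\chi_0$. Hence $\kappa$ is exactly the largest mean suppression of the fast nucleons that Eq.~\ref{eq:amp} allows. Positivity alone gives $\kappa\le1$. Separating the partial waves gives
\begin{equation}
\kappa P_d\le\frac{1}{1-\tau_0}\int_0^Ru_>^2\,dr+\frac{1}{1-\tau_2}\int_0^Rw_>^2\,dr ,
\label{eq:kappa}
\end{equation}
which is evaluated in Table~\ref{tab:kappa}.

\begin{table}
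\centering
\small
\begin{tabular}{cc|cccc|cccc}
 & & \multicolumn{4}{c|}{CD-Bonn} & \multicolumn{4}{c}{Paris}\\
$R$ & $\tau_0$ & $\int u_>^2$ & $\int w_>^2$ & $\Delta_>\le$ & $\kappa\le$ & $\int u_>^2$ & $\int w_>^2$ & $\Delta_>\le$ & $\kappa\le$\\
{[fm]} & & [\%] & [\%] & [\%] & & [\%] & [\%] & [\%] & \\ \hline
1.00 & 0.183 & 0.08 & 0.26 & 0.36 & 0.13 & 0.25 & 0.44 & 0.75 & 0.21\\
1.25 & 0.310 & 0.15 & 0.62 & 0.85 & 0.31 & 0.35 & 0.99 & 1.5 & 0.42\\
1.50 & 0.453 & 0.20 & 1.04 & 1.42 & 0.51 & 0.43 & 1.55 & 2.4 & 0.66\\
\end{tabular}
\caption{Limits from Eq.~\ref{eq:kappa} on the loss $\Delta_>$ carried by fast nucleons in the deuteron and on their mean suppression $\kappa$. They hold for every mechanism of range $R$, at every $z$ and $Q^2$. The integrals are taken from Table~\ref{tab:wf}.}
\label{tab:kappa}
\end{table}

This bound involves only $\psi_>$. Equation~\ref{eq:tail} alone therefore gives $\Delta^A_>\le\kappa\,a_2P_d$, even if the mechanism differs from one nucleus to another. Pairs in other spin-isospin channels are orthogonal to the quasi-deuterons and add at most their own high-momentum probability. The bound is also stable against a tail in the mechanism. If $\chi$ has a part $\chi_{\rm out}$ beyond $R$, the triangle inequality gives
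\begin{equation}
\sqrt{P_d-\Delta_>}\ \ge\ \sqrt{(1-\kappa)P_d}-\|\chi_{\rm out}\| .
\end{equation}

Our second bound concerns a local depletion, in which the structure of a nucleon depends on the distance to its neighbor. We define this by $\Phi(\mathbf r)=M(r)\psi(\mathbf r)$, where $M$ replaces $J$ for $r<R$ and
\begin{equation}
J^\dagger M=1-\epsilon(r),\qquad M^\dagger M=t(r)\le1 .
\label{eq:local}
\end{equation}
The functions $\epsilon$ and $t$ are independent of spin and isospin, and $t$ is the local ratio of the bound to the free structure function. Their shapes are otherwise arbitrary, and $\epsilon$ need not be small or real. Then, whenever $h_*+\lambda\le1$,
\begin{equation}
\Delta_>\le h_*\Delta,\qquad \Delta_<\ge(1-h_*)\,\Delta .
\label{eq:bound2}
\end{equation}
For the proof, note that $\nu\equiv(M-J)^\dagger(M-J)=t-1+2\,{\rm Re}\,\epsilon$ is non-negative, and that
\begin{equation}
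\Delta=\int(1-t)\rho\,dr,\qquad \|\chi\|^2=\int\nu\rho\,dr,\qquad
\langle\psi_>,\chi\rangle=-\int\epsilon\,h\rho\,dr .
\end{equation}
Substituting $2\,{\rm Re}\,\epsilon=(1-t)+\nu$ in Eq.~\ref{eq:fast} gives
\begin{align}
\Delta_>&=\int\big[(1-t)+\nu\big]h\rho\,dr-\langle\chi,(1-K)\chi\rangle\nonumber\\
&\le h_*\Delta-(1-\lambda-h_*)\|\chi\|^2 ,
\end{align}
which proves Eq.~\ref{eq:bound2}. The constant cannot be lowered. If $M=(1-\epsilon)J$ with small $\epsilon>0$ on a thin shell at the maximum of $h$, then $\Delta_>/\Delta$ tends to $h_*$.

By Eqs.~\ref{eq:hstar} and~\ref{eq:lambda}, the condition $h_*+\lambda\le1$ holds for all $R\le2$~fm. Slow nucleons therefore carry at least 81\% of any such depletion for CD-Bonn, and at least 77\% for Paris. No EMC data enter this statement, and Eq.~\ref{eq:both} carries it over to other nuclei. A compact six-quark component, counted with the fast nucleons, lowers $\Delta$ and $\Delta_>$ by the same amount and leaves both bounds valid.

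We can now compare with the measured slopes, $-d(\sigma_A/\sigma_d)/dx_B=(0.084\pm0.004)(a_2-1)$~\cite{hen12}. The ratios cross unity near $x_B=0.3$~\cite{kp26}, so Eq.~\ref{eq:ratio} requires $\Delta\approx3.3\%$ at $x_B=0.7$. According to Table~\ref{tab:kappa}, fast nucleons can supply no more than 11\% (CD-Bonn) or 23\% (Paris) of this if $R=1$~fm. They cannot supply all of it even if $R=1.5$~fm. An effect carried by fast nucleons alone must therefore modify nucleons at separations comparable to their mean spacing in a nucleus. Models in which the modification is proportional to virtuality~\cite{fs,ciofi} are not excluded, because they inherit the long range and the tensor structure of the nuclear force.

This comparison neglects Fermi smearing, but the bounds do not, since they hold at fixed $z$. With smearing, the fast nucleons contribute
\begin{equation}
F_2^>(x_B)=\int_{k>k_0}d^3k\,F_2^N(z)\,\|\Phi_z(\mathbf k)\|^2,\qquad z=x_B/\alpha ,
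\end{equation}
where $\alpha=1+k_3/\sqrt{m^2+k^2}$ is the light-cone fraction~\cite{fs} and the deuteron mass is set to $2m$. Suppose that $\|\Phi_z(\mathbf k)\|^2$ is even in $k_3$. Changing variables from $x_B$ to $z$ and using $\alpha^{n-1}+(2-\alpha)^{n-1}\ge2$, we find from Eq.~\ref{eq:bound1} that
\begin{equation}
\int dx_B\,x_B^{n-2}F_2^>(x_B)\ \ge\ (1-\kappa)P_d\int dz\,z^{n-2}F_2^N(z),\qquad n\ge2 .
\end{equation}
The same limit $\kappa$ thus applies to every such moment of the smeared structure function.

Both bounds can be tested by tagging. A suppression larger than $\kappa$, averaged over the whole tail, would show that nucleons are modified beyond $R$. A local depletion, for its part, must be visible at the lowest momenta. Write the ratio of the tagged yield to the unmodified one as $1+v\,\delta f+O(v^2)$~\cite{ciofi,kp06}. Here $v=-2(k^2+\gamma^2)/m^2$ is the virtuality and $\gamma=0.232$~fm$^{-1}$. At $k^2=-\gamma^2$ the S- and D-wave amplitudes have poles with residues $C_1$ and $-D_1$, whereas $\chi(\mathbf k)$ is regular because its range is finite. Only the interference term then contributes at order $v$, and it gives
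\begin{equation}
\delta f=\frac{m^2}{2}\int 2\,{\rm Re}\,\epsilon\;g\rho\,dr,\qquad
g=\frac{r\,[C_1u\,i_0(\gamma r)+D_1w\,i_2(\gamma r)]}{(C_1^2+D_1^2)\,\rho},
\end{equation}
where $i_l$ are modified spherical Bessel functions, $C_1\approx0.886$~fm$^{-1/2}$ and $D_1\approx0.023$~fm$^{-1/2}$. From Table~\ref{tab:wf}, the minimum of $g$ is 2.4~fm$^2$ for both wave functions and lies near 1~fm. Since $2\,{\rm Re}\,\epsilon\ge1-t\ge0$,
\begin{equation}
\delta f\ge26\,\Delta .
\end{equation}
For $\Delta\approx3.3\%$ this gives $\delta f\gtrsim0.85$, whereas unmodified slow nucleons have $\delta f=0$. Our $\delta f$ refers to light-cone kinematics, so it includes any binding shift that other schemes treat separately.

\section*{Summary}

We have resolved the relation between EMC slopes and nuclear scaling plateaus into a slow and a fast part. Both are proportional to $a_2$, so the observed linearity does not single out fast nucleons. We obtained the exact maximum of the fast part over all mechanisms of a given range, and its maximum share over spin-independent local depletions. For two realistic deuteron wave functions, a range of 1~fm limits the mean suppression of fast nucleons to about one fifth. A local depletion of range up to 2~fm leaves them less than a quarter of the effect.

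The inequalities are exact for the deuteron, with constants that depend on the wave function used to define an unmodified nucleon of given momentum. For heavier nuclei they rely on the quasi-deuteron approximation, and we have not bounded the corrections from pair motion or from a third nucleon. The size of the effect is taken from data with Fermi smearing neglected, and is not predicted. Within these limits, an EMC effect of short range resides mainly in slow nucleons.

\begin{thebibliography}{99}

\bibitem{emc} J. J. Aubert et al., Phys. Lett. B 123 (1983) 275.
\bibitem{gomez} J. Gomez et al., Phys. Rev. D 49 (1994) 4348.
\bibitem{seely} J. Seely et al., Phys. Rev. Lett. 103 (2009) 202301.
\bibitem{hgp} D. W. Higinbotham, J. Gomez, E. Piasetzky, arXiv:1003.4497.
\bibitem{weinstein} L. B. Weinstein et al., Phys. Rev. Lett. 106 (2011) 052301.
\bibitem{hen12} O. Hen, E. Piasetzky, L. B. Weinstein, Phys. Rev. C 85 (2012) 047301.
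\bibitem{chen} J.-W. Chen, W. Detmold, J. E. Lynn, A. Schwenk, Phys. Rev. Lett. 119 (2017) 262502.
\bibitem{schmookler} B. Schmookler et al., Nature 566 (2019) 354.
\bibitem{nCTEQ} A. W. Denniston et al., Phys. Rev. Lett. 133 (2024) 152502.
\bibitem{zheng} Y. Zheng, S.-M. Hu, W. Wang, J. Xu, S. Zhao, arXiv:2610.10104.
\bibitem{review} O. Hen, H. Szumila-Vance, L. Weinstein, arXiv:2605.12626.
\bibitem{arrington} J. Arrington et al., Phys. Rev. C 86 (2012) 065204.
\bibitem{hen13} O. Hen, D. W. Higinbotham, G. A. Miller, E. Piasetzky, L. B. Weinstein, Int. J. Mod. Phys. E 22 (2013) 1330017.
\bibitem{wtm} X. G. Wang, A. W. Thomas, W. Melnitchouk, Phys. Rev. Lett. 125 (2020) 262002.
\bibitem{slepian} D. Slepian, H. O. Pollak, Bell Syst. Tech. J. 40 (1961) 43; D. Slepian, Bell Syst. Tech. J. 43 (1964) 3009.
\bibitem{plateau} L. L. Frankfurt, M. I. Strikman, D. B. Day, M. Sargsyan, Phys. Rev. C 48 (1993) 2451; N. Fomin et al., Phys. Rev. Lett. 108 (2012) 092502.
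\bibitem{subedi} R. Subedi et al., Science 320 (2008) 1476.
\bibitem{contact} R. Weiss, B. Bazak, N. Barnea, Phys. Rev. C 92 (2015) 054311.
\bibitem{bonn} R. Machleidt, Phys. Rev. C 63 (2001) 024001.
\bibitem{paris} M. Lacombe et al., Phys. Lett. B 101 (1981) 139.
\bibitem{mh} H. Margenau, R. N. Hill, Prog. Theor. Phys. 26 (1961) 722.
\bibitem{mss} W. Melnitchouk, M. Sargsian, M. Strikman, Z. Phys. A 359 (1997) 99.
\bibitem{fs} L. L. Frankfurt, M. I. Strikman, Phys. Rep. 76 (1981) 215; Phys. Rep. 160 (1988) 235.
\bibitem{kp26} S. A. Kulagin, R. Petti, arXiv:2604.23110.
\bibitem{ciofi} C. Ciofi degli Atti, L. L. Frankfurt, L. P. Kaptari, M. I. Strikman, Phys. Rev. C 76 (2007) 055206.
\bibitem{kp06} S. A. Kulagin, R. Petti, Nucl. Phys. A 765 (2006) 126.

\end{thebibliography}

\end{document}
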